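# Sets of lengths determine almost all finite class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Characterization Conjecture says that the system of sets of lengths of a Krull monoid with finite class group $G$ and prime divisors in all classes determines $G$, apart from four small groups. It is known for groups of rank at most two and for homocyclic groups. We prove it for $H\oplus C_n^s$, where $H$ is an arbitrary finite abelian group, $s\ge1$, and $n$ is any multiple of $\exp(H)$ with $n\ge(2|H|)^{Cs}$, for an absolute constant $C$. Consequently the conjecture holds for a set of finite abelian groups of density one, with a power saving in the number of possible exceptions.

## 1. Introduction

For an element $a$ of an atomic monoid $M$, let $\mathsf L(a)$ be the set of lengths of its factorizations into atoms, and let $\mathcal L(M)=\{\mathsf L(a):a\in M\}$. Much of factorization theory derives properties of $\mathcal L(M)$ from hypotheses on class groups. Zhong's theorems on elasticities and unions of sets of lengths in Mori monoids [11] are of this kind. The central inverse question, which goes back to Narkiewicz [7, Problem 32], is whether the arithmetic determines the class group.

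Suppose $M$ is a Krull monoid with class group $G$ and a prime divisor in every class. The nonzero elements of the ring of integers of a number field are the classical example. Then $\mathcal L(M)$ equals the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$ [2, Theorem 3.4.10]. Call $G$ **characterized** if every abelian group $G'$ with $\mathcal L(G')=\mathcal L(G)$ is isomorphic to $G$.

**Characterization Conjecture** (see [5, Problem C]). *Every finite abelian group other than $C_1,C_2,C_3,C_2^2$ is characterized.*

### Previous results

The conjecture holds for groups of rank at most two. The cyclic case is in [2, Section 7.3], the groups $C_n^2$ were treated by Schmid [8], and the general case is due to Geroldinger and Schmid [3]. It also holds for homocyclic groups $C_n^r$. After partial results in [4, 9, 10], this case was completed by Zhong in October 2026 [12]. Beyond these two families, only special groups appear to have been treated, such as those with small Davenport constant. Zhong [9] also showed that $\mathcal L(G)$ determines the exponent of $G$ and its multiplicity when the rank is small compared with the exponent.

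The number of abelian groups of order at most $x$ is asymptotic to $x\prod_{j\ge2}\zeta(j)$ [1]. Those of rank at most two have density $\prod_{j\ge3}\zeta(j)^{-1}\approx0.717$. The homocyclic groups of larger rank have density zero.

### New results

Put $C=200000$ and $\alpha=10^{-6}$. These constants have not been optimized.

**Theorem A.** *Let $H$ be any finite abelian group, let $s\ge1$, and let $n$ be a multiple of $\exp(H)$ with $n\ge(2|H|)^{Cs}$. Then $H\oplus C_n^s$ is characterized.*

**Corollary B.**

1. *The Characterization Conjecture holds for every finite abelian group $G$ with $\exp(G)\ge|G|^{1-\alpha}$.*
2. *All but $O(x^{1-\alpha/2})$ of the abelian groups of order at most $x$ are characterized. In particular, the characterized groups have density one.*

For example, $A\oplus C_N$ is characterized for every finite abelian group $A$ and all sufficiently large $N$. We do not prove the conjecture for all groups.

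Theorem A follows from a statement about inclusions.

**Theorem C.** *Let $H,K$ be finite abelian groups with $|H|\le|K|$, and let $s\ge1$. Let $n\ge(2|H|)^{Cs}$ be a multiple of both exponents. If*
$$\mathcal L(K\oplus C_n^s)\subseteq\mathcal L(H\oplus C_n^s),$$
*then $K\cong H$.*

### Method

The proof needs no exact value of any Davenport constant. We study long sets of lengths modulo $d=n-s-1$. Section 3 shows that the relevant residue sets record, up to small errors, the values of an affine function on the partitions of a family of elements of $H$ into $s+1$ zero-sum parts. Section 4 constructs from $K$ a set of such values that cannot arise from any other group of order at most $|K|$.

The use of large minimal distances comes from [8, 9], and Lemma 2.1 is a variant of results in [8, 10]. Our affine maps are Freiman homomorphisms. Section 4 borrows the power-sum construction of Sidon sets and the cut-and-paste argument familiar from lower bounds for branching programs.

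## 2. Preliminaries

Intervals $[a,b]$ consist of integers. Sequences over a finite abelian group $G$ are unordered and written multiplicatively, and $\sigma(S)$ is the sum of $S$. For $G_0\subseteq G$, let $\mathcal B(G_0)$ be the monoid of zero-sum sequences over $G_0$. Its atoms are the minimal zero-sum sequences, and they have at most $|G|$ terms. We have $\mathsf L(A)+\mathsf L(B)\subseteq\mathsf L(AB)$. The cross number of $S=g_1\cdots g_l$ is $\mathsf k(S)=\sum_i1/\operatorname{ord}(g_i)$.

Write $\mathsf r(G)$ for the rank of $G$, and $s(G)$ for the largest $s$ such that $C_{\exp(G)}^s$ embeds in $G$. We use two results of Zhong, for $|G|\ge3$.

**(Z1)** [9, Proposition 3.7]. Suppose that every atom over $G_0\subseteq G$ has cross number at least $1$, and that $\mathcal B(G_0)$ is not half-factorial. Then some $B\in\mathcal B(G_0)$ has two distinct lengths differing by at most $\max\{\mathsf r(G)-1,\lfloor\exp(G)/2\rfloor-1\}$.

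**(Z2)** [9, Theorem 1.2]. Suppose that $\mathsf r(G)+s(G)\le\exp(G)-2$ and $G\not\cong C_{2\mathsf r(G)+2}^{\mathsf r(G)}$. If $G'$ is a finite abelian group with $\mathcal L(G')=\mathcal L(G)$, then $\exp(G')=\exp(G)$ and $s(G')=s(G)$.

From now on,
$$s\ge1,\qquad n\ge(s+2)^2,\qquad d=n-s-1>n/2.$$
Any $s+1$ residues modulo $n$ leave a cyclic gap of length at least $n/(s+1)>s+1$. Starting at the end of this gap gives the following observation.

**(Gap)** For all integers $x_0,\dots,x_s$ there is $c$ such that the least nonnegative residues of all $x_j-x_c$ modulo $n$ lie in $[0,d]$.

Let $\exp(G)=n$. A **frame** in $G$ is a tuple $(e_0,\dots,e_s)$ such that
$$\sum_c u_ce_c=0\iff u_0\equiv\cdots\equiv u_s\pmod n.$$
A frame spans a subgroup isomorphic to $C_n^s$. Every such subgroup is a direct summand, because it is an injective $\mathbb Z/n\mathbb Z$-module. Write $e^u=\prod_ce_c^{u_c}$. The atoms over a frame are $U=e_0\cdots e_s$ and $e_0^n,\dots,e_s^n$.

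**Lemma 2.1.** *Let $\exp(G)=n$ and $\mathsf r(G)\le d$. Suppose that some atom over $G_0\subseteq G$ has cross number different from $1$. Suppose also that, for each $B\in\mathcal B(G_0)$, the set $\mathsf L(B)$ lies in one residue class modulo $d$. Then $G_0$ contains a frame.*

*Proof.* Every atom $A$ over $G_0$ satisfies $\{n,n\mathsf k(A)\}\subseteq\mathsf L(A^n)$. Hence $\mathcal B(G_0)$ is not half-factorial, and $n\mathsf k(A)\equiv n\pmod d$. By (Z1) there is an atom $U$ over $G_0$ with $\mathsf k(U)<1$. Every such atom has cross number $(n-d)/n=(s+1)/n$.

Thus $U$ has the least possible cross number, so every length of $U^d$ is at most $d$. The congruence hypothesis gives $\mathsf L(U^d)=\{d\}$. It follows that every atom dividing $U^d$ has cross number $\mathsf k(U)<1$. In particular, no $g^{\operatorname{ord}(g)}$ divides $U^d$. Since $d>n/2$, the terms of $U$ are distinct and have order $n$. We may therefore write $U=e_0\cdots e_s$.

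The same argument shows that every atom dividing $U^d$ consists of $s+1$ distinct terms. So $U$ is the only such atom.

Suppose $\sum u_ce_c=0$. By (Gap), after subtracting a constant and reducing modulo $n$, we may assume $0=\min u\le\max u\le d$. Then $e^u$ divides $U^d$, so it is a power of $U$. Hence $u=0$. ∎

## 3. From sets of lengths to colourings

A **family** over an abelian group $H$ is a finite set $I$ of *items*, each carrying an element $\eta_i\in H$. A colouring $\chi:I\to[0,s]$ is **balanced** if the $\eta_i$ in each colour class sum to zero. An integer-valued function $\phi$ on the balanced colourings is **affine** if
$$\phi(\chi_1)+\phi(\chi_2)=\phi(\chi_3)+\phi(\chi_4)$$
whenever
$$\{\chi_1(i),\chi_2(i)\}=\{\chi_3(i),\chi_4(i)\}\quad\text{as multisets, for every }i\in I.\tag{1}$$
A set $Y\subseteq\mathbb Z$ is **$H$-representable** if it is the image of an affine function for some family over $H$. There is no restriction on the size of that family.

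A **weighted family** over $K$ is a family $(\kappa_b)_{b\in W}$ of nonzero elements with sum zero, together with nonnegative integers $v_{b,c}$ for $b\in W$ and $c\in[0,s]$. Its **value set** is
$$Y=\Big\{\sum_{b\in W}v_{b,\chi(b)}:\chi\text{ balanced}\Big\}.$$

**Proposition 3.1.** *Let $H,K$ be finite abelian groups whose exponents divide $n$, and put $h=|H|$. Let $Y$ be the value set of a weighted family over $K$. Let $V$ be an integer with*
$$V\ge\max\Big\{|W|,\ \sum_{b,c}v_{b,c},\ h^{s+1},\ s+1\Big\}\quad\text{and}\quad n\ge160V^5.$$
*If $\mathcal L(K\oplus C_n^s)\subseteq\mathcal L(H\oplus C_n^s)$, then $Y$ is $H$-representable.*

### A formula for lengths modulo $d$

This subsection applies equally to $H$ and to $K$. Let $G=H\oplus\langle e_0,\dots,e_s\rangle$, where the $e_c$ form a frame, and let $B\in\mathcal B(G)$. List the terms of $B$ that are not frame elements, with repetitions, as
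$$g_i=\eta_i-\sum_cx_{i,c}e_c\qquad(i\in I,\ \eta_i\in H,\ x_{i,c}\in\mathbb Z).$$
Then $\sum_{i\in I}\eta_i=0$.

A **block** is a nonempty set $T\subseteq I$ with $\sum_{i\in T}\eta_i=0$. Every block splits into minimal blocks, and a minimal block has at most $|H|$ items. Put $S_T=\prod_{i\in T}g_i$. For a colour $c$, define $u(T,c)\in[0,n-1]^{s+1}$ and a zero-sum sequence $A(T,c)$ by
$$u(T,c)_j\equiv\sum_{i\in T}(x_{i,j}-x_{i,c})\pmod n,\qquad A(T,c)=S_T\,e^{u(T,c)}.$$
Since $u(T,c)_c=0$, the sequence $e^{u(T,c)}$ is zero-sum free. Hence $A(T,c)$ is an atom whenever $T$ is minimal.

An **extended factorization** of $B$ is a factorization of $BU^{dM}$ for some $M\ge0$. Let $P(B)\subseteq\mathbb Z/d\mathbb Z$ be the set of residues of the lengths of all extended factorizations.

An atom containing some $g_i$ is divisible neither by $U$ nor by any $e_c^n$, so it has the form $A(T,c)$. Thus every extended factorization gives a partition $\mathcal P$ of $I$ into coloured blocks $(T,c)$. If several colours describe the same atom, we choose one. Conversely, every partition into coloured *minimal* blocks arises in this way, by taking $M$ large.

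Define an additive function $\omega$ on sequences by
$$\omega(e_0)=\frac{d+1}{n},\qquad\omega(e_c)=\frac1n\quad(c\ge1),$$
and $\omega(g)=0$ for all other $g\in G$. The atoms $U$ and $e_c^n$ all have $\omega\equiv1\pmod d$. Therefore an extended factorization with coloured partition $\mathcal P$ has length congruent to
$$\Lambda(\mathcal P):=\omega(B)+\sum_{(T,c)\in\mathcal P}\big(1-\omega(A(T,c))\big)\ \in\ \mathbb R/d\mathbb Z.\tag{2}$$

Let $\chi$ be the balanced colouring induced by $\mathcal P$. Writing $|u|=\sum_ju_j$, we have $\omega(e^u)=du_0/n+|u|/n$. Consequently
$$\Lambda(\mathcal P)=\gamma_B+\frac dn\sum_{i\in I}x_{i,\chi(i)}+\sum_{(T,c)\in\mathcal P}\Big(1-\frac{|u(T,c)|}{n}\Big),\tag{3}$$
where $\gamma_B=\omega(B)-\frac dn\sum_ix_{i,0}$. *Each term of the last sum in (3) has absolute value at most $s$.*

Write $\|\cdot\|$ for the distance to zero in $\mathbb R/d\mathbb Z$.

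### Proof of Proposition 3.1

**Step 1. Encoding $Y$.** Put $E=40V^4$ and $E'=Ed/n$. Then $E'\ge20V^4$ and $E'V\le d/4$. In particular,
$$\|E't\|\ge20V^4\quad\text{for all integers $t$ with }0<|t|\le2V.\tag{4}$$

In $K\oplus C_n^s$, fix a frame of the second summand and take the terms
$$g_b=\kappa_b-E\sum_cv_{b,c}e_c\qquad(b\in W).$$
Complete them by frame elements to a zero-sum sequence $B$. Put $P=P(B)$, and define the **clusters**
$$P_y=\{t\in P:\|t-\gamma_B-E'y\|\le V^2\}\qquad(y\in Y).$$
By (3), the clusters are nonempty and cover $P$. Since $Y\subseteq[0,V]$, we have the following.

- Points in different clusters are at distance at least $18V^4$, by (4).
- $|P|\le(V+1)(2V^2+1)\le4V^3$.
- $P$ lies in an arc of length at most $d/4+2V^2<d/2$. It therefore contains no coset of a nontrivial subgroup of $\mathbb Z/d\mathbb Z$.

**Step 2. Realizing $P$ over $G=H\oplus C_n^s$.** The residue sets modulo $d$ of $L_M=\mathsf L(BU^{dM})$ increase with $M$, so they equal $P$ for large $M$. Also $|L_M|\to\infty$, because $\mathsf L(U^n)=\{s+1,n\}$.

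For large $M$, choose $B_M\in\mathcal B(G)$ with $\mathsf L(B_M)=L_M$. Pass to a subsequence along which the multiplicity of each $g\in G$ is constant or tends to infinity. Let $G_0$ be the set of elements of the second kind.

Some atom over $G_0$ has cross number different from $1$. Otherwise, a factorization of $B_M$ would contain only boundedly many atoms of cross number different from $1$. All its lengths would then be within a bounded distance of $\mathsf k(B_M)$, contrary to $|L_M|\to\infty$.

Next suppose that $A\in\mathcal B(G_0)$ has two lengths differing by $\delta$. For large $M$, the sequence $A^d$ divides $B_M$, so $P$ contains a coset of the subgroup generated by $\delta$. Hence $d\mid\delta$.

We have $\mathsf r(G)\le s+\log_2h\le d$, so Lemma 2.1 gives a frame in $G_0$. A complement of its span is isomorphic to $H$. From now on, $e_c$ and $U$ refer to this frame.

Fix one member $B'$ of the subsequence. Every $B'U^{dM}$ divides a later member. The residue set of $\mathsf L(B'U^{dM})$ therefore lies in a translate of $P$. It also contains $P$, so
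$$P(B')=P.$$
For the rest of the proof, $I$, $\eta_i$, blocks and $\Lambda$ refer to $B'$.

**Step 3. There are few wild blocks.** Call a minimal block $T$ *tame* if $\sigma(S_T)=\sum_cu_ce_c$ for some $u\in[0,s]^{s+1}$. Otherwise call it *wild*.

Let $T$ be wild. By (Gap), choose $c$ such that $u=u(T,c)$ has $\max u\le d$. Since $\sigma(S_T)=\sum_j(s-u_j)e_j$ and $T$ is wild, we have $\max u\ge s+1$. Thus $t=n-\max u$ lies in $[s+1,d]$.

Let $D$ be the set of coordinates where $u$ is maximal, so $1\le|D|\le s$. For $c'\in D$,
$$u(T,c')=u+t\mathbf 1-n\mathbf 1_D.$$
Hence
$$\omega(A(T,c'))-\omega(A(T,c))\equiv t-|D|\not\equiv0\pmod d.$$

Given $r$ disjoint wild blocks, extend them to a partition of $I$ into minimal blocks and vary their colours. By (2), $P$ contains a translate of
$$\{0,\delta_1\}+\cdots+\{0,\delta_r\},$$
with all $\delta_j\ne0$ in $\mathbb Z/d\mathbb Z$. Each summand strictly enlarges this sumset, since otherwise $P$ would contain a coset of $\langle\delta_j\rangle$. Therefore $r<|P|\le4V^3$.

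**Step 4. Every cluster is reached by a partition into minimal blocks.** Fix $y\in Y$. Among the extended factorizations with length in $P_y$, choose one whose partition has as many blocks as possible.

Suppose that one of its blocks, with atom $A$, properly contains a tame block $T$. Write $\sigma(S_T)=\sum u_ce_c$ with $u\in[0,s]^{s+1}$. Append $d$ copies of $U$ to the factorization, and use the identity
$$A\,U^s=\big(AS_T^{-1}e^u\big)\big(S_T\,e^{s\mathbf 1-u}\big).$$
Both factors on the right are zero-sum sequences. Factor each into atoms.

The sequences $AS_T^{-1}$ and $S_T$ are proper subsequences of an atom, so they are zero-sum free. Each new atom therefore contains one of the $s(s+1)$ terms of $U^s$. The replacement changes the length by at most $s(s+1)\le V^2$, so its residue stays in $P_y$. The number of blocks has increased, which is a contradiction.

Thus every minimal block inside a nonminimal block of our partition is wild. Split the nonminimal blocks into minimal ones, keeping the colours. By Step 3, fewer than $4V^3$ blocks are removed and fewer than $4V^3$ are created. By (3), $\Lambda$ changes by at most $8sV^3\le8V^4$. The new value belongs to $P$, and hence to $P_y$.

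**Step 5. The cluster depends only on the colouring.** Let $\mathcal P,\mathcal P'$ be partitions into coloured minimal blocks that induce the same colouring.

A block $T$ of $\mathcal P'$ that is not in $\mathcal P$ meets at most $h$ blocks of $\mathcal P$. These have the colour of $T$, and none of them belongs to $\mathcal P'$. Their union has at most $h^2$ items. Repartition this union into minimal blocks, one of which is $T$.

This increases the number of blocks shared with $\mathcal P'$. By (3), it changes $\Lambda$ by at most $2sh^2\le2V^2$, so it preserves the cluster. Iterating, we see that $\Lambda(\mathcal P)$ and $\Lambda(\mathcal P')$ lie in the same cluster.

For a balanced colouring $\chi$, define $\phi(\chi)=y$ if this common cluster is $P_y$. By Step 4, the image of $\phi$ is $Y$.

**Step 6. The function $\phi$ is affine.** Let $\chi_1,\dots,\chi_4$ be balanced colourings satisfying (1).

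Suppose first that they agree outside a set of at most $2h^s$ items. Take a partition into minimal blocks for $\chi_1$, and keep the blocks that avoid this set. At most $2h^{s+1}$ items remain. The kept blocks extend to a partition $\mathcal P_j$ into minimal blocks for each $\chi_j$.

In the alternating sum of (3), the constant terms, the linear terms and the kept blocks all cancel. Hence
$$\|\Lambda(\mathcal P_1)+\Lambda(\mathcal P_2)-\Lambda(\mathcal P_3)-\Lambda(\mathcal P_4)\|\le8sh^{s+1}\le8V^2.$$
So $t=\phi(\chi_1)+\phi(\chi_2)-\phi(\chi_3)-\phi(\chi_4)$ satisfies $\|E't\|\le12V^2$ and $|t|\le2V$. By (4), $t=0$.

In general, let $I_3$ and $I_4$ be the sets where $\chi_3$ and $\chi_4$, respectively, differ from $\chi_1$. They are disjoint, and applying both recolourings to $\chi_1$ gives $\chi_2$. Recolouring one item changes the vector of colour-class sums by an element of
$$\Gamma(H)=\Big\{x\in H^{s+1}:\sum_cx_c=0\Big\}\cong H^s.$$
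Thus $I_3$ and $I_4$ split into pieces of at most $h^s$ items, such that recolouring any one piece preserves balance.

Let $\chi_{a,b}$ arise from $\chi_1$ by recolouring the first $a$ pieces of $I_3$ and the first $b$ pieces of $I_4$. The case already proved gives
$$\phi(\chi_{a,b})+\phi(\chi_{a+1,b+1})=\phi(\chi_{a+1,b})+\phi(\chi_{a,b+1}).$$
Summing over $a$ and $b$ gives the required identity. ∎

## 4. A value set that determines the group

**Proposition 4.1.** *Let $h\ge1$ and $q=(2h)^{s+1}$. Let $K$ be a nontrivial finite abelian group with $|K|\ge h$. There is a weighted family over $K$ with*
$$|W|\le q^{15300},\qquad\sum_{b,c}v_{b,c}\le q^{15300},$$
*whose value set $Y$ has the following property. If $|H|=h$ and $Y$ is $H$-representable, then $H\cong K$.*

We use the elementary bounds
$$q\ge4,\qquad \max\Big\{2h^s,\ (s+1)(h+1),\ \tbinom{s+1}{2}(h+1)\Big\}\le q,\qquad h^s(2h+1)^s\le q^2.$$

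### Moves

Consider a family $(\eta_i)$ over a group $H$ with a fixed balanced *base colouring* $\chi_0$. A **move** is a pair $m=(i,c)$ with $c\ne\chi_0(i)$. Its **label** is
$$\ell(m)=\eta_i(\varepsilon_c-\varepsilon_{\chi_0(i)})\in\Gamma(H),$$
where $x\varepsilon_c$ denotes the vector with entry $x$ in position $c$ and zero elsewhere.

Balanced colourings correspond to sets of moves that use each item at most once and have label sum zero. Call these sets **balanced**. In terms of indicator functions, condition (1) becomes
$$\mathbf 1_{T_1}+\mathbf 1_{T_2}=\mathbf 1_{T_3}+\mathbf 1_{T_4}.\tag{5}$$

For a subset $A=-A$ of a group, with $0\in A$, put
$$R(A)=\{x(\varepsilon_c-\varepsilon_{c'}):x\in A,\ c\ne c'\}.$$
Then $|R(A)|=1+\binom{s+1}{2}(|A|-1)$. All labels of moves over $H$ lie in $R(H)$.

### The construction

If $|K|=h$, let $K_0=K$. Otherwise choose $K_0=-K_0\subseteq K$ with $0\in K_0$ and $h<|K_0|\le h+2$. Put $R^*=R(K_0)\setminus\{0\}$, so $1\le|R^*|\le q$.

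Let $N=q^{48}$ and
$$W=(K_0\setminus\{0\})\times[0,s]\times[1,N].$$
The item $(\kappa,c,j)$ carries $\kappa$ and has base colour $c$. This colouring is balanced because $K_0=-K_0$ and $N$ is even.

Let $\Omega$ be the set of moves, and put $k=|\Omega|\le q^{50}$. For each $\rho\in R^*$, fix a set $\Omega_\rho$ of $N$ moves with label $\rho$ on distinct items.

Give the base colours weight zero. Identify $\Omega$ with $[1,k]$, put $Q=k^{18}$, and give the move $a$ the weight
$$v_a=\sum_{j=0}^{16}a^jQ^j.$$
For $X\subseteq\Omega$, write $v(X)=\sum_{a\in X}v_a$. The value set is $Y=\{v(X):X\text{ balanced}\}$, and
$$v(\Omega)<Q^{17}=k^{306}\le q^{15300}.$$

Since $2k^{17}<Q$, the base-$Q$ digits of $v(X_1)+v(X_2)$ are the power sums of degrees $0,\dots,16$ of the multiset union of $X_1$ and $X_2$. Newton's identities give the following property.

**(S)** If $v(X_1)+v(X_2)=v(X_3)+v(X_4)$, then $|X_1|+|X_2|=|X_3|+|X_4|$. If this number is at most $16$, then $\mathbf 1_{X_1}+\mathbf 1_{X_2}=\mathbf 1_{X_3}+\mathbf 1_{X_4}$.

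### Proof of Proposition 4.1

Suppose that $Y$ is the image of an affine function $\phi$ for a family $(\eta_i)_{i\in I}$ over $H$, with $|H|=h$. Since $0\in Y$, we may choose a base colouring of $I$ at which $\phi$ vanishes. Let $\mathcal Z$ be the collection of balanced sets of moves on $I$. We regard $\phi$ as a function on $\mathcal Z$, with $\phi(\emptyset)=0$.

For each $T\in\mathcal Z$, choose a balanced set $\Phi(T)\subseteq\Omega$ with $v(\Phi(T))=\phi(T)$. Whenever (5) holds in $\mathcal Z$, property (S) applies to the four sets $\Phi(T_j)$. In particular, $\phi$ and $|\Phi|$ are additive when a balanced set is partitioned into balanced sets.

Our aim is to find individual moves on $I$ that control individual elements of $\Phi(T)$. Their labels will give the isomorphism.

A **quadruple of type** $(\rho,\rho')\in R^*\times R^*$ is an ordered set $J$ of four moves in $\Omega$, on distinct items, with labels $\rho,\rho',-\rho,-\rho'$. It is balanced. For every quadruple, fix an inclusion-minimal $T_J\in\mathcal Z$ with $\phi(T_J)=v(J)$. By (S), $\Phi(T_J)=J$.

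Split $T_J$ into minimal nonempty balanced sets. By the minimality of $T_J$, each piece has nonempty image under $\Phi$. That image has at least two elements, because no move in $\Omega$ has label zero. So there are at most two pieces. It follows that
$$|T_J|\le2h^s\le q,\quad\text{and each label occurs at most $2h$ times in }T_J.\tag{6}$$

**Step 1. Choosing generic quadruples.** Call two moves on $I$ *parallel* if their items carry the same element of $H$, their base colours agree, and their new colours agree. Parallel moves have the same label.

Suppose $m,m'$ are parallel, and $T\in\mathcal Z$ contains $m$ but does not use the item of $m'$. Then $T-m+m'\in\mathcal Z$. Since $\phi$ is affine,
$$\delta(m,m')=\phi(T)-\phi(T-m+m')$$
does not depend on $T$. We use this notation only when such a $T$ exists.

*For fixed $m'$, the function $\delta(\cdot,m')$ takes fewer than $(h+1)(k+1)\le2q^{51}$ values.*

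Suppose not. Take $k+1$ groups of $h+1$ moves, all with distinct values. These moves lie on distinct items. Let $e\le h$ be the order of their common label. Any $e$ of them form a balanced set.

In each group, take two $e$-subsets that differ only by exchanging a move $m_1$ with a move $m_2$. Their $\phi$-values differ by $\delta(m_1,m')-\delta(m_2,m')\ne0$. So one of them has nonempty image under $\Phi$. The union of these $k+1$ subsets has $|\Phi|\ge k+1$, which is impossible. This proves the bound.

Put $\mu=q^{16}$. We claim that we can choose two lists of $\mu$ quadruples of each type so that the resulting collection $\mathcal M$ consists of pairwise disjoint quadruples and satisfies the following.

**(G)** Let $J\ne J'$ belong to $\mathcal M$, and let $X\subseteq J$, $X'\subseteq J'$ and $m'\in T_{J'}$. If $\delta(m,m')=v(X)-v(X')$ for some $m$, then $|X|\le1$.

Note that $|\mathcal M|\le2q^{18}$. Draw all entries independently and uniformly from the appropriate sets $\Omega_\rho$. The probability that two entries use the same item is at most $32q^{36}/N=32q^{-12}$.

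Given a quadruple $J'$, there are at most $16\cdot q\cdot2q^{51}$ possible numbers $v(X')+\delta(m,m')$. By (S), each equals $v(X)$ for at most one set $X$ with $2\le|X|\le4$. A given such $X$ lies in $J$ with probability at most $12/N^2$. The total probability of failure is therefore at most
$$32q^{-12}+4q^{36}\cdot32q^{52}\cdot12q^{-96}=32q^{-12}+1536q^{-8}<1.$$
Fix such a collection $\mathcal M$.

For distinct $J,J'\in\mathcal M$, a **mixture** of $T_J$ and $T_{J'}$ is a set $T\in\mathcal Z$ that agrees at each item with $T_J$ or with $T_{J'}$. Making the opposite choice at every item gives $T'\in\mathcal Z$ with $\mathbf 1_T+\mathbf 1_{T'}=\mathbf 1_{T_J}+\mathbf 1_{T_{J'}}$. By (S),
$$\Phi(T)\text{ and }\Phi(T')\text{ are disjoint, with union }J\cup J'.\tag{7}$$
In particular $|\Phi(T)|\le8$, so the second part of (S) applies to every identity (5) among mixtures.

**Step 2. Most quadruples have partners.** Call an item of $I$ *heavy* if it is used by more than $q^8$ of the sets $T_J$ with $J\in\mathcal M$. Otherwise call it *light*. By (6), there are at most $2q^{11}$ heavy items.

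Partition $I$ into **layers** $I_1,\dots,I_t$. Each heavy item forms its own layer. The light items are grouped according to their element of $H$ and their base colour, which gives at most $q$ light layers.

The **signature** of $J$ at layer $r$ records:

- the label sum of the moves of $T_J$ in the layers before $r$;
- for each colour, the number of moves of $T_J$ in layer $r$ to that colour.

By (6), each layer has at most $h^s(2h+1)^s\le q^2$ signatures.

A **partner** of $J$ at layer $r$ is another member $J'\in\mathcal M$ with the same signature there. If the layer is light, we also require that $T_J$ and $T_{J'}$ use no common light item. Call $J$ **good** if it has a partner at every layer.

At a heavy layer, at most one quadruple of each signature lacks a partner. A set $T_J$ shares a light item with at most $q^9$ others. So at a light layer, at most $q^9+1$ quadruples of each signature lack a partner. The number of quadruples that are not good is at most
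$$2q^{11}\cdot q^2+q\cdot q^2(q^9+1)\le\mu/2.$$
Every list therefore contains at least $\mu/2$ good quadruples.

**Step 3. Finding the controlling moves.** *Let $J$ be good. For each $a\in J$ there are parallel moves $m_a\in T_J$ and $m'_a$, both on light items, such that $T_J$ does not use the item of $m'_a$ and*
$$J\setminus\Phi(T_J-m_a+m'_a)=\{a\}.\tag{8}$$
*The four moves $m_a$ can be chosen distinct.*

To prove this, let $[J'|J'']_r$ consist of the moves of $T_{J'}$ in the first $r$ layers and the moves of $T_{J''}$ in the remaining layers. Say that $J'$ *matches* $J$ at $r$ if $T_{J'}$ and $T_J$ have the same label sum on the first $r$ layers. In that case $[J'|J]_r$ is a mixture.

Suppose that distinct $J',J''\in\mathcal M\setminus\{J\}$ both match $J$ at $r$. Then
$$\mathbf 1_{[J'|J]_r}+\mathbf 1_{[J''|J']_r}=\mathbf 1_{[J''|J]_r}+\mathbf 1_{T_{J'}}.$$
By (7), an element $a\in J$ belongs neither to $\Phi([J''|J']_r)$ nor to $J'$. So (S) shows that the truth of
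$$a\in\Phi([J'|J]_r)\tag{9}$$
does not depend on the choice of a matching $J'\ne J$.

For each layer $r$, fix a partner $J_r$ of $J$. It matches $J$ at both $r-1$ and $r$. If the layer is light, also fix a bijection $m\mapsto m'$ from the moves of $T_J$ in that layer to those of $T_{J_r}$, with $m'$ parallel to $m$. These choices are independent of $a$.

Fix $a\in J$. Statement (9) is true at $r=0$ and false at $r=t$. Hence there is $r$ with
$$a\in\Phi([J_r|J]_{r-1})\setminus\Phi([J_r|J]_r).$$
Layer $r$ is light, since at a heavy layer the two sets of moves coincide.

Pass from $[J_r|J]_{r-1}$ to $[J_r|J]_r$ by making the replacements $m\mapsto m'$ one at a time. All intermediate sets are mixtures, because $T_J$ and $T_{J_r}$ share no light item. At some replacement $T\mapsto T-m+m'$, the element $a$ leaves the image under $\Phi$.

The set $T_J-m+m'$ is also a mixture, and
$$\mathbf 1_T+\mathbf 1_{T_J-m+m'}=\mathbf 1_{T-m+m'}+\mathbf 1_{T_J}.\tag{10}$$
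By (S), $a\notin\Phi(T_J-m+m')$. By (7), we can write
$$\Phi(T_J-m+m')=(J\setminus X)\cup X'\quad\text{with }a\in X\subseteq J,\ X'\subseteq J_r.$$
Then $\delta(m,m')=v(X)-v(X')$, and (G) gives $X=\{a\}$. Put $m_a=m$ and $m'_a=m'$. This proves (8). The move $m$ determines $m'$, and hence determines $a$. So the moves $m_a$ are distinct.

Identity (10) also gives the following consequence.

**(M)** If $T\in\mathcal Z$ contains $m_a$, does not use the item of $m'_a$, and satisfies $|\Phi(T)|\le8$, then $a\in\Phi(T)$.

Indeed, apply (S) to (10) with this $T$ and with $(m,m')=(m_a,m'_a)$. The element $a$ belongs to $\Phi(T_J)$ but not to $\Phi(T_J-m_a+m'_a)$. It must therefore belong to $\Phi(T)$.

**Step 4. Transferring relations.** For a good $J$, call the items of the moves $m_a,m'_a$ $(a\in J)$ its *marked items*. There are at most eight, and they are all light.

Choose one good *representative* from each list, independently and uniformly. For an ordered pair of representatives $J,J'$ from different lists, the probability that $T_{J'}$ uses a marked item of $J$ is at most
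$$\frac{8q^8}{\mu/2}=16q^{-8}.$$
There are at most $4q^4$ such pairs, and $64q^{-4}<1$. So we can fix representatives for which this never happens.

We claim that, for distinct representatives $J,J'$ and all $X\subseteq J$, $X'\subseteq J'$,
$$\sum_{a\in X}\ell(m_a)=\sum_{a\in X'}\ell(m_a)\quad\Longrightarrow\quad\sum_{a\in X}\ell(a)=\sum_{a\in X'}\ell(a).\tag{11}$$
The first equation is in $\Gamma(H)$ and the second is in $\Gamma(K)$.

Assume the first equation. Exchange $\{m_a:a\in X\}$ and $\{m_a:a\in X'\}$ between $T_J$ and $T_{J'}$. By the choice of representatives, this gives opposite mixtures $T,T'$, and neither uses the item of any $m'_a$ with $a\in J\cup J'$. Property (M) gives
$$\Phi(T)\supseteq(J\setminus X)\cup X',\qquad\Phi(T')\supseteq(J'\setminus X')\cup X.$$
By (7), both inclusions are equalities. Since $\Phi(T)$ and $J$ both have label sum zero, (11) follows.

**Step 5. Constructing the isomorphism.** For $\rho\in R^*$, let $a_\rho$ be the first entry of the representative of the first list of type $(\rho,\rho)$. Define
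$$\theta:R(K_0)\to R(H),\qquad\theta(0)=0,\quad\theta(\rho)=\ell(m_{a_\rho}).$$
By (11), applied to sets with at most one element, $\theta$ is injective. Hence $|K_0|\le h$. By the choice of $K_0$, we have $K_0=K$ and $|K|=h$. So $\theta$ is bijective. Let $\psi:R(H)\to R(K)$ be its inverse.

Let $J$ be the representative of a second list, and let $X\subseteq J$. If $\sum_{a\in X}\ell(m_a)$ lies in $R(H)$, it equals $\theta(\rho)$ for some $\rho$. Apply (11) with $X'=\{a_\rho\}$, or with $X'=\emptyset$ if $\rho=0$. This gives
$$\psi\Big(\sum_{a\in X}\ell(m_a)\Big)=\sum_{a\in X}\ell(a).\tag{12}$$

Now let $x,x'\in R(H)$ be nonzero, with $x+x'\in R(H)$. Take the representative $J=(a_1,a_2,a_3,a_4)$ of the second list of type $(\psi(x),\psi(x'))$. For the singletons $\{a_1\}$ and $\{a_2\}$, equation (12) gives $\ell(m_{a_1})=x$ and $\ell(m_{a_2})=x'$. For $X=\{a_1,a_2\}$, it then gives
$$\psi(x+x')=\psi(x)+\psi(x').\tag{13}$$
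This also holds if $x=0$ or $x'=0$.

By (13), each map $\psi_c(\eta)=\psi(\eta(\varepsilon_c-\varepsilon_0))$ is a homomorphism $H\to\Gamma(K)$, with $\psi_0=0$. Equation (13) also gives
$$\psi(\eta(\varepsilon_c-\varepsilon_{c'}))=\psi_c(\eta)-\psi_{c'}(\eta).$$
So the image of the homomorphism
$$H^s\to\Gamma(K),\qquad(z_1,\dots,z_s)\mapsto\sum_{c=1}^s\psi_c(z_c),$$
contains $R(K)$, which generates $\Gamma(K)\cong K^s$. Both groups have order $h^s$. Hence $H^s\cong K^s$, and therefore $H\cong K$. ∎

## 5. Proofs of the main results

**Proof of Theorem C.** We may assume that $K$ is nontrivial. Put $h=|H|$, $q=(2h)^{s+1}$ and $V=q^{15300}$. Then
$$160V^5\le q^{76504}\le(2h)^{153008s}\le n.$$
Take the weighted family over $K$ given by Proposition 4.1. By Proposition 3.1, its value set is $H$-representable. Hence $H\cong K$. ∎

**Proof of Theorem A.** Let $G=H\oplus C_n^s$, and suppose $\mathcal L(G')=\mathcal L(G)$.

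A set in $\mathcal L(G)$ that contains $2$ has maximum at most $2|G|$. Over an infinite abelian group, every finite nonempty set of integers at least $2$ is a set of lengths, by Kainrath's theorem [6]. Thus $G'$ is finite.

We have $\exp(G)=n$, and $s(G)=s$ because $|H|<n$. Since $\mathsf r(G)\le s+\log_2|H|$, the lower bound on $n$ ensures the hypotheses of (Z2). Therefore $G'\cong H'\oplus C_n^s$ for some $H'$ with $\exp(H')\mid n$.

Apply Theorem C to $H$ and $H'$, with the group of smaller order in the role of $H$. This gives $H'\cong H$, and so $G'\cong G$. ∎

**Proof of Corollary B.** (1) Write $G=H\oplus C_n$ with $n=\exp(G)$, and put $h=|H|$. If $h=1$, then $G$ is cyclic and the result is known [2, Section 7.3]. If $h\ge2$, the hypothesis $n\ge(hn)^{1-\alpha}$ gives
$$n\ge h^{1/\alpha-1}\ge h^{2C}\ge(2h)^C.$$
So Theorem A applies with $s=1$.

(2) Write $G=C_{n_1}\oplus C_{n_2}\oplus\cdots$, where $n_{j+1}\mid n_j$ and $n_j=1$ for large $j$. The integers $m_j=n_j/n_{j+1}$ determine $G$, and
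$$|G|=\prod_jm_j^{\,j},\qquad h(G):=\frac{|G|}{\exp(G)}=\prod_jm_j^{\,j-1}.$$
Summing first over $m_1$, we obtain
$$\sum_{|G|\le x}h(G)^{1/2}\le x\prod_{j\ge2}\zeta\Big(\frac{j+1}{2}\Big)=O(x).$$

By (1), a group of order greater than $4$ that is not characterized has $h(G)>|G|^\alpha$. There are therefore $O(x^{1-\alpha/2})$ such groups with $x/2<|G|\le x$. Summing over dyadic ranges gives the stated bound. There are at least $\lfloor x\rfloor$ abelian groups of order at most $x$, so the characterized groups have density one. ∎

## References

1. P. Erdős and G. Szekeres, *Über die Anzahl der Abelschen Gruppen gegebener Ordnung und über ein verwandtes zahlentheoretisches Problem*, Acta Sci. Math. (Szeged) 7 (1935).
2. A. Geroldinger and F. Halter-Koch, *Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory*, Chapman & Hall/CRC, 2006.
3. A. Geroldinger and W. A. Schmid, *A characterization of class groups via sets of lengths*, J. Korean Math. Soc. 56 (2019); arXiv:1503.04679.
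4. A. Geroldinger and Q. Zhong, *A characterization of class groups via sets of lengths II*, J. Théor. Nombres Bordeaux 29 (2017); arXiv:1506.05223.
5. A. Geroldinger and Q. Zhong, *Factorization theory in commutative monoids*, Semigroup Forum 100 (2020); arXiv:1907.09869.
6. F. Kainrath, *Factorization in Krull monoids with infinite class group*, Colloq. Math. 80 (1999).
7. W. Narkiewicz, *Elementary and Analytic Theory of Algebraic Numbers*, PWN, 1974.
8. W. A. Schmid, *Arithmetical characterization of class groups of the form $\mathbb Z/n\mathbb Z\oplus\mathbb Z/n\mathbb Z$ via the system of sets of lengths*, Abh. Math. Semin. Univ. Hambg. 79 (2009).
9. Q. Zhong, *Sets of minimal distances and characterizations of class groups of Krull monoids*, Ramanujan J. 45 (2018); arXiv:1606.08039.
10. Q. Zhong, *A characterization of finite abelian groups via sets of lengths in transfer Krull monoids*, Comm. Algebra 46 (2018); arXiv:1711.05437.
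11. Q. Zhong, *On the arithmetic of Mori monoids and domains*, arXiv:1811.00777 (2018).
12. Q. Zhong, *On the Characterization Problem for Krull monoids with homocyclic class group*, arXiv:2610.34288 (2026).
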